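\documentclass{amsart}
\usepackage[matrix,arrow,tips]{xy}
\usepackage{enumerate}
\usepackage{amssymb}
\usepackage[pdfborder={0 0 0}]{hyperref}

\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\tel}{tel}
\DeclareMathOperator{\gl}{gl}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\op}{op}

\newcommand{\mR}{{\mathbb R}}
\newcommand{\Cc}{{\mathcal C}}
\newcommand{\Dc}{{\mathcal D}}
\newcommand{\Lc}{{\mathcal L}}
\newcommand{\Uc}{{\mathcal U}}
\newcommand{\Vc}{{\mathcal V}}
\newcommand{\Wc}{{\mathcal W}}
\newcommand{\bL}{{\mathbf L}}
\newcommand{\bO}{{\mathbf O}}
\newcommand{\iso}{\cong}
\newcommand{\tensor}{\otimes}
\renewcommand{\to}{\longrightarrow}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rk}[equation]{Remark}
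\newtheorem{construction}[equation]{Construction}

\begin{document}

\title[A short comparison of orbispaces, orthogonal spaces, and $\mathcal L$-spaces]
{A short comparison of orbispaces,\\ orthogonal spaces, and $\mathcal L$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Schwede's theorem that spaces with an action of
the linear isometries monoid carry a global model structure, Quillen
equivalent both to orthogonal spaces and to orbispaces.
The proof rests on one observation: a natural map between spaces of
isometric embeddings into complete universes is a homotopy equivalence
as soon as there is any natural map in the opposite direction.
We need two such maps, and each is given by a one-line formula.
They replace the towers of equivariant Stiefel manifolds, the cell induction
over orthogonal spaces, and the fibrant replacements of the original argument.
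\end{abstract}

\maketitle

\section*{Introduction}

This note gives a short proof of Schwede's comparison \cite{schwede-orbi}
of three models for unstable global homotopy theory.
The comparison is organized around the monoid $\Lc$ of linear isometric
self-embeddings of $\mR^\infty$.
Every compact Lie group sits inside $\Lc$ as a `universal subgroup',
and a morphism of $\Lc$-spaces is a global equivalence if it is a weak
equivalence on the fixed points of all these subgroups.
The theorem says that the global equivalences belong to a model structure,
and that the following adjunctions are Quillen equivalences:
\[ \xymatrix@C=20mm{
\text{orthogonal spaces}\ \ar@<.4ex>[r]^-{Q\tensor_\bL-} &
\ \text{$\Lc$-spaces}\ \ar@<.4ex>[l]^-{\map^\Lc(Q,-)} \ar@<-.4ex>[r]_-{\Phi} &
\ \text{orbispaces} \ar@<-.4ex>[l]_-{\Lambda} } \]
Together with work of K\"orschgen \cite{koerschgen}, this connects
global homotopy theory to the topological stacks
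of Gepner and Henriques \cite{gepner-henriques}.
We prove the three statements
\cite[Thms.\,1.20, 2.5 and 3.9]{schwede-orbi} in full,
for the same model structures and the same functors,
and we use no result from that paper.

We first explain what becomes simpler.
Besides formal homotopical algebra, the original proof has two ingredients.
The first says that the space of embeddings of a faithful $G$-representation
into a complete $K$-universe is, up to $(K\times G)$-homotopy equivalence,
independent of the representation.
Schwede writes this space as the limit of a tower of Stiefel manifolds,
shows that the tower consists of equivariant acyclic fibrations between
cofibrant objects, and splices infinitely many homotopies
\cite[Props.\,A.10 and A.11]{schwede-orbi}.
The second ingredient compares $Q\tensor_\bL Y$ with $Y(\mR^\infty)$
for flat orthogonal spaces $Y$, by an induction over cells that starts
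from the first \cite[Prop.\,3.7]{schwede-orbi}.
The left Quillen equivalence is then deduced with the help of fibrant
replacements in both categories.

We replace both ingredients by Proposition \ref{prop:principle}:
{\em any} two natural maps in opposite directions between spaces of embeddings
into complete universes are homotopy inverse to each other.
So it is enough to write down a map back.
For the first ingredient, we apply the tensor algebra functor to an embedding;
this works because the tensor powers of a faithful representation
contain all irreducible representations.
For the second, we restrict along $V\to V\tensor\mR^\infty$.
The homotopies are natural, so they descend to orbit spaces and to coends
without any cofibrancy assumption.
The defining property of a Quillen equivalence can then be read off from
one commutative diagram.

\smallskip

The paper is arranged as follows.
Section \ref{sec:model} proves Proposition \ref{prop:principle} and
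establishes the global model structure (Theorem \ref{thm:model}).
Section \ref{sec:orbi} treats orbispaces (Theorem \ref{thm:orbi}), and
Section \ref{sec:orth} treats orthogonal spaces (Theorem \ref{thm:orth}).
Appendix \ref{app} lists the standard point-set facts that we use.
From \cite{schwede-global} we take only such facts and the description
of the model category of orthogonal spaces.

Several ideas are borrowed.
The path in the proof of Proposition \ref{prop:principle} is the classical
contraction of a space of isometries \cite{bv-everything}, \cite[II Lemma 1.5]{lms}.
The closest precedent for our use of it is Schwede's treatment of the operadic
product \cite[Thm.\,1.21]{schwede-orbi}, where explicit homotopies of isometries
are also passed to a coequalizer.
The fact about tensor powers is classical \cite[Ch.\,III, Sec.\,4]{btd},
and symmetric algebras serve as functorial universes in equivariant $K$-theory,
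see \cite[Ch.\,6]{schwede-global} and \cite{dhlps}.
Our generating sets and the formal part of the proof of Theorem \ref{thm:model}
follow \cite{schwede-orbi}.
Section \ref{sec:orbi} is, as there, the usual proof of Elmendorf's theorem
\cite{elmendorf, piacenza}; our only change is to identify $\Lambda$,
as one does for groups, with evaluation at the trivial group.
The left adjunction and its non-equivariant analysis are due to Lind \cite{lind}.
Lenz \cite[Ch.\,1]{lenz} develops a simplicial analog for finite groups,
and Construction \ref{con:coordinate free} is the linear counterpart of
evaluating at arbitrary infinite sets in that setting.
Brink and Lenz \cite{brink-lenz} extend the description by presheaves to
orthogonal $G$-spaces, at the level of $\infty$-categories.
What we believe to be new is the use of the two explicit inverses in
Propositions \ref{prop:restriction} and \ref{prop:unit},
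and the resulting proof of Theorem \ref{thm:orth}.

\section{The global model structure for \texorpdfstring{$\Lc$}{L}-spaces}
\label{sec:model}

This section begins with two statements about linear isometries,
and then derives the model structure from them.

All spaces are compactly generated and weak Hausdorff.
Inner product spaces are real and of finite or countably infinite dimension,
and $\bL(V,W)$ is the space of linear isometric embeddings from $V$ to $W$.
A {\em representation} of a compact Lie group $G$ is an inner product space with
a continuous linear isometric action, and a {\em $G$-embedding} is
an equivariant linear isometric embedding.
A {\em complete $G$-universe} is a representation that receives
a $G$-embedding from every finite-dimensional representation.
Complete $G$-universes are faithful and unique up to isomorphism, and they receive
$G$-embeddings from all representations.
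We refer to Appendix~\ref{app} for this, for the continuity
of the maps that we write down, and for the facts labeled (T1)--(T4).

\begin{prop}\label{prop:principle}
Let $K$ be a compact Lie group, and let $\Uc$ and $\Uc'$ be complete $K$-universes.
Let $P$ and $P'$ be continuous functors from a topological category $\Dc$
to inner product spaces and linear isometric embeddings.
Then any two natural transformations
\[ r\ :\ \bL(P,\Uc)\ \to\ \bL(P',\Uc')
\qquad\text{and}\qquad
s\ :\ \bL(P',\Uc')\ \to\ \bL(P,\Uc) \]
of functors from $\Dc^{\op}$ to $K$-spaces are homotopy inverse to each other,
by natural and $K$-equivariant homotopies.
\end{prop}
\begin{proof}
Consider the self-embeddings $e_n\mapsto e_{2n-1}$ and $e_n\mapsto e_{2n}$
of $\mR^\infty$.
The straight line from the identity to either of them consists of injective
linear maps, as one sees from the last non-zero coordinate of a vector.
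The Gram--Schmidt process turns these lines into paths of isometric embeddings.
Since $\Uc$ is isomorphic to $\Uc\tensor\mR^\infty$, we obtain
$K$-embeddings $\alpha,\beta:\Uc\to\Uc$ with orthogonal images,
each joined to the identity by a path of $K$-embeddings.

Any two points $\phi$ and $\psi$ of $\bL(V,\Uc)$ are now joined by a
preferred path
\[ \phi\ \sim\ \alpha\phi\ \sim\ \beta\psi\ \sim\ \psi\ . \]
Its outer parts are given by postcomposition with the two chosen paths,
and its middle part is $t\mapsto \sqrt{1-t^2}\cdot\alpha\phi+t\cdot\beta\psi$.
This path depends continuously on $(\phi,\psi)$, and it commutes with
postcomposition by elements of $K$ and with precomposition by isometric embeddings.
Setting $\psi=s(r(\phi))$ gives the required homotopy from the identity to $s r$.
The other composite is symmetric.
\end{proof}

To produce transformations we use the continuous functor
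\[ T(V)\ =\ {\bigoplus}_{n\geq 0}\ V^{\tensor n}\tensor\mR^\infty \]
on inner product spaces.

\begin{prop}\label{prop:restriction}
Let $V$ be a faithful representation of a compact Lie group $G$.
\begin{enumerate}[\em (i)]
\item The representation $T(V)$ is a complete $G$-universe.
\item For every $G$-embedding $\varphi:V\to W$, every compact Lie group $K$ and
every complete $K$-universe $\Uc$, the restriction map
$\varphi^*:\bL(W,\Uc)\to\bL(V,\Uc)$ is a $(K\times G)$-homotopy equivalence.
\end{enumerate}
\end{prop}
\begin{proof}
(i) The matrix coefficients of the tensor powers of $V$ span a unital algebra of
continuous real functions on $G$.
It separates points because $V$ is faithful, so it is dense by the
Stone--Weierstrass theorem.
If an irreducible representation occurred in no tensor power, then its
matrix coefficients would be $L^2$-orthogonal to this algebra,
and hence zero, which is absurd.
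So every irreducible representation occurs in $T(V)$,
and it does so infinitely often because of the factor $\mR^\infty$.

(ii) By (i) there is a $G$-embedding $a:W\to T(V)$, and since $\Uc$ is complete
there is a $K$-embedding $b:T(\Uc)\to\Uc$. The map
\[ \bL(V,\Uc)\ \to\ \bL(W,\Uc)\ ,\qquad \phi\ \longmapsto\ b\circ T(\phi)\circ a \]
is $(K\times G)$-equivariant because $T$ is a functor.
It is homotopy inverse to $\varphi^*$ by Proposition \ref{prop:principle},
applied to $G$ viewed as a category $\Dc$ with one object.
\end{proof}

Next we recall the definitions from \cite[Sec.\,1]{schwede-orbi}.
An {\em $\Lc$-space} is a space with a continuous left action of
$\Lc=\bL(\mR^\infty,\mR^\infty)$.
Limits and colimits of $\Lc$-spaces are formed on underlying spaces.
We write $\Cc^L$ for the set of subgroups of $\Lc$ that are compact Lie groups
in the subspace topology.
A group $G\in\Cc^L$ is a {\em universal subgroup} if its tautological
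representation $\mR^\infty_G$ is a complete universe.
For $G,\bar G\in\Cc^L$, a {\em correspondence} $\varphi:G\leadsto\bar G$ is an
element $\varphi\in\Lc$ for which there is an isomorphism $\iota:G\to\bar G$ with
$g\varphi=\varphi\,\iota(g)$ for all $g\in G$.
In other words, $\varphi$ is a $G$-embedding of $\iota^*(\mR^\infty_{\bar G})$
into $\mR^\infty_G$.
Every $\bar G\in\Cc^L$ admits a correspondence from a universal subgroup:
embed $\mR^\infty_{\bar G}$ into a complete $\bar G$-universe,
and identify the latter with $\mR^\infty$.

\begin{defn}
Let $f:X\to Y$ be a morphism of $\Lc$-spaces.
\begin{enumerate}[(i)]
\item It is a {\em global equivalence} if $f^G:X^G\to Y^G$ is a weak equivalence
for all universal subgroups $G$.
\item It is a {\em $\Cc^L$-equivalence}, or a {\em $\Cc^L$-fibration},
if $f^G$ is a weak equivalence, or a Serre fibration, for all $G\in\Cc^L$.
It is a {\em $\Cc^L$-cofibration} if it has the left lifting property for
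the morphisms that are both.
\item It is a {\em global fibration} if it is a $\Cc^L$-fibration and the map
\begin{equation}\label{eq:gap}
(f^{\bar G},\varphi\cdot-)\ :\ X^{\bar G}\ \to\ Y^{\bar G}\times_{Y^G}X^G
\end{equation}
is a weak equivalence for all correspondences $\varphi:G\leadsto\bar G$.
\end{enumerate}
An $\Lc$-space $X$ is {\em injective} if $\varphi\cdot-:X^{\bar G}\to X^G$
is a weak equivalence for all correspondences.
\end{defn}

The $\Lc$-space $\Lc/G$ represents $G$-fixed points, and the
transformation $\varphi\cdot-$ is represented by
\[ \varphi_\sharp\ :\ \Lc/G\ \to\ \Lc/\bar G\ ,\qquad
\psi G\ \longmapsto\ \psi\varphi\bar G\ . \]
For every universal subgroup $K$, the underlying $K$-map of $\varphi_\sharp$
arises from the map $\varphi^*$ of Proposition \ref{prop:restriction},
with $\Uc=\mR^\infty_K$, by passage to $G$-orbits.
So it is a $K$-homotopy equivalence, and $\varphi_\sharp$ is a global equivalence.
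The rest of this section is formal.

\begin{theorem}\label{thm:model}
There is a cofibrantly generated, proper and topological model structure on
$\Lc$-spaces whose weak equivalences, fibrations and cofibrations are
the global equivalences, the global fibrations and the $\Cc^L$-cofibrations.
An $\Lc$-space is fibrant if and only if it is injective.
All cofibrations are h-cofibrations of $\Lc$-spaces and closed embeddings.
\end{theorem}
\begin{proof}
We write $i_k:\partial D^k\to D^k$ and $j_k:D^k\times\{0\}\to D^k\times[0,1]$ for the
inclusions and $\Box$ for the pushout product.
We let $c_\varphi:\Lc/G\to M_\varphi$ be the inclusion into the mapping cylinder
of $\varphi_\sharp$, and we set
\[ I=\{\Lc/G\times i_k\}\ ,\qquad J=\{\Lc/G\times j_k\}\ ,\qquad
Z=\{c_\varphi\Box i_k\}\ , \]
where $k\geq 0$, $G\in\Cc^L$, and $\varphi$ runs through all correspondences.
The morphisms $c_\varphi$, and those in $J\cup Z$, are relative $I$-cell complexes.

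Global equivalences satisfy the 2-out-of-3 property and are closed under retracts.
By the recognition theorem \cite[Thm.\,2.1.19]{hovey}, they are then
the weak equivalences of a model structure generated by $I$ and $J\cup Z$,
provided that the following hold.
\begin{enumerate}[(a)]
\item The sources of the morphisms in $I\cup J\cup Z$ are small with respect to
relative $I$-cell complexes.
\item Relative $(J\cup Z)$-cell complexes are global equivalences.
\item A morphism has the right lifting property for $I$ if and only if it
is a global equivalence and has the right lifting property for $J\cup Z$.
\end{enumerate}

(a) The morphisms in $I$ are h-cofibrations. So all retracts of relative $I$-cell
complexes are h-cofibrations and closed embeddings, by (T2).
The sources in question are finite $I$-cell complexes,
so they are small by (T1).

(b) Applying (T3) and (T4) to the fixed points of universal subgroups shows:
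\begin{itemize}
\item[$(\ast)$] the cobase change of a global equivalence $f$ along a morphism $g$ is
a global equivalence if $f$ or $g$ is an h-cofibration.
\end{itemize}
Since $\varphi_\sharp$ is a global equivalence, so are $c_\varphi\times\partial D^k$
and $c_\varphi\times D^k$, and hence so is $c_\varphi\Box i_k$,
by $(\ast)$ and 2-out-of-3.
The morphisms in $J$ are homotopy equivalences.
Now (b) follows from $(\ast)$ and (T1).

(c) By adjunction, the right lifting property for $J$ characterizes the
$\Cc^L$-fibrations, and that for $I$ characterizes the $\Cc^L$-fibrations
that are also $\Cc^L$-equivalences.
For a $\Cc^L$-fibration $f:X\to Y$ and a correspondence $\varphi:G\leadsto\bar G$,
consider the map
\[ u\ :\ \map^\Lc(M_\varphi,X)\ \to\ \map^\Lc(M_\varphi,Y)\times_{Y^G}X^G \]
induced by $f$ and $c_\varphi$.
Since $i_m\Box j_k\iso j_{m+k}$, the morphism $c_\varphi\Box j_k$ is a relative
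$J$-cell complex, so $u$ is a Serre fibration.
The projection $M_\varphi\to\Lc/\bar G$ is a homotopy equivalence of $\Lc$-spaces
and $f^G$ is a Serre fibration, so $u$ is weakly equivalent to \eqref{eq:gap}.
Thus \eqref{eq:gap} is a weak equivalence if and only if $u$ has the right lifting
property for all $i_k$, that is, if and only if $f$ has it for all
$c_\varphi\Box i_k$.
So the right lifting property for $J\cup Z$ characterizes the global fibrations.

If $f^G$ is an acyclic Serre fibration, then \eqref{eq:gap} is a weak equivalence
exactly when $f^{\bar G}$ is one.
Since every $\bar G$ admits a correspondence from a universal subgroup,
a $\Cc^L$-fibration is therefore a $\Cc^L$-equivalence if and only if it is both
a global fibration and a global equivalence.
This proves (c).

So the model structure exists, and along the way we have identified its
cofibrations and fibrations, and hence its fibrant objects.
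It is left proper by $(\ast)$.
It is right proper because fixed points preserve pullbacks and spaces are right proper.
Up to isomorphism, $-\Box i_k$ preserves each of the sets $I$, $J$ and $Z$,
and $-\Box j_k$ takes $I$ to $J$.
The pushout product axiom can be checked on generators \cite[Cor.\,4.2.5]{hovey},
so the model structure is topological.
\end{proof}

\section{\texorpdfstring{$\Lc$}{L}-spaces versus orbispaces}
\label{sec:orbi}

In this section we show that passage to fixed points is a right Quillen equivalence.

\begin{defn}
The {\em global orbit category} $\bO_{\gl}$ has the universal subgroups as objects,
and morphism spaces $\bO_{\gl}(K,G)=\map^\Lc(\Lc/K,\Lc/G)$.
An {\em orbispace} is a continuous functor from $\bO_{\gl}^{\op}$ to spaces.
The {\em fixed point orbispace} of an $\Lc$-space $Y$ is given by
$\Phi(Y)(G)=\map^\Lc(\Lc/G,Y)\iso Y^G$.
\end{defn}

Orbispaces carry the projective model structure \cite[Thm.\,5.4]{piacenza}.
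Its weak equivalences and fibrations are defined objectwise,
and its generating cofibrations are the morphisms $\bO_{\gl}(-,G)\times i_k$.

\begin{construction}
The trivial group $e$ is a universal subgroup, and its endomorphisms in $\bO_{\gl}$
are the right multiplications of $\Lc$.
So the value
\[ \Lambda X\ =\ X(e) \]
of an orbispace $X$ is an $\Lc$-space. For example,
$\Lambda(\bO_{\gl}(-,G))=\bO_{\gl}(e,G)=\Lc/G$.
Every morphism of $\Lc$-spaces $q:X(e)\to Y$ is the value at $e$ of a
unique morphism $X\to\Phi(Y)$.
Indeed, naturality forces us to send $x\in X(G)$ to the map
\[ \Lc/G\ =\ \bO_{\gl}(e,G)\ \to\ Y\ ,\qquad p\ \longmapsto\ q(X(p)(x))\ , \]
and this formula does define a morphism.
So $\Lambda$ is left adjoint to $\Phi$.
The unit $\eta_X:X\to\Phi(\Lambda X)$ consists of the maps $X(G)\to X(e)^G$
induced by the projections $\Lc\to\Lc/G$.
\end{construction}

\begin{theorem}\label{thm:orbi}
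The unit $\eta_X$ is an isomorphism for every cofibrant orbispace $X$, and
$(\Lambda,\Phi)$ is a Quillen equivalence between the projective model structure
on orbispaces and the global model structure on $\Lc$-spaces.
\end{theorem}
\begin{proof}
The unit is an isomorphism for representable orbispaces, since
$\Phi(\Lc/G)=\bO_{\gl}(-,G)$.
By (T3), both $X(G)$ and $X(e)^G$ commute with coproducts, with products with spaces,
and with pushouts and sequential colimits along morphisms that are
h-cofibrations at $e$.
So $\eta_X$ is an isomorphism whenever $X$ is built from the empty orbispace
by a sequence of attachments of coproducts of generating cofibrations.
Every cofibrant orbispace is a retract of such an $X$.

By definition, $\Phi$ preserves fibrations,
and it preserves and reflects weak equivalences.
So it is a right Quillen functor, and for cofibrant $X$ a morphism
$q:\Lambda X\to Y$ is a global equivalence if and only if its adjoint
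$\Phi(q)\circ\eta_X$ is a weak equivalence.
\end{proof}

\section{\texorpdfstring{$\Lc$}{L}-spaces versus orthogonal spaces}
\label{sec:orth}

In this section we prove that Lind's adjunction is a Quillen equivalence.
The letters $V$ and $W$ now denote finite-dimensional inner product spaces.

An {\em orthogonal space} is a continuous functor to spaces from the category $\bL$
of finite-dimensional inner product spaces and linear isometric embeddings.
We call a chain $V_1\subset V_2\subset\cdots$ of finite-dimensional
$G$-representations {\em exhaustive} if its union is a complete $G$-universe
and $V_1$ is non-zero and faithful.
The condition on $V_1$ can always be arranged by omitting finitely many terms,
which does not change the homotopy type of a mapping telescope.
The {\em positive global model structure} on orthogonal spaces
\cite[Prop.\,1.2.23]{schwede-global} has the following properties.
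\begin{itemize}
\item A morphism $f$ is a weak equivalence, or {\em global equivalence}, if and only if
the map of telescopes $\tel_n f(V_n)^G$ is a weak equivalence for all
compact Lie groups $G$ and all exhaustive chains \cite[Prop.\,1.1.7]{schwede-global}.
\item A morphism $f:X\to Y$ is a fibration if and only if for all compact Lie
groups $G$ and all $G$-embeddings $V\to W$ with $V$ non-zero and faithful,
$f(V)^G$ is a Serre fibration and the square formed by $f(V)^G$ and $f(W)^G$
is homotopy cartesian.
\item Every cofibrant orthogonal space $Y$ is {\em closed}, i.e., all maps
$Y(V)\to Y(W)$ are closed embeddings \cite[Prop.\,1.2.11]{schwede-global}.
\end{itemize}

It is convenient to remove the coordinates from an $\Lc$-space.

\begin{construction}\label{con:coordinate free}
For an $\Lc$-space $X$ and any inner product space $\Vc$ we set
\[ X[\Vc]\ =\ \map^\Lc(\bL(\Vc,\mR^\infty),X)\ , \]
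a continuous functor of $\Vc$.
Suppose that $\Vc$ is infinite-dimensional, and choose an isometry
$\psi_\Vc:\Vc\iso\mR^\infty$.
Then $\bL(\Vc,\mR^\infty)$ is the free $\Lc$-space on $\psi_\Vc$, so evaluation at
$\psi_\Vc$ is a homeomorphism $X[\Vc]\iso X$.
Hence $X\mapsto X[\Vc]$ preserves colimits and products with spaces,
and it takes $\bL(\Wc,\mR^\infty)$ to $\bL(\Wc,\Vc)$.

Under these homeomorphisms, an embedding $\varphi:\Vc\to\Wc$ acts as
the element $\psi_\Wc\varphi\psi_\Vc^{-1}$ of $\Lc$.
So a faithful action of a compact Lie group $G$ on $\Vc$ identifies $G$ with
a group in $\Cc^L$, which is universal if and only if $\Vc$ is complete,
and $G$-embeddings become correspondences.
The definitions of Section \ref{sec:model} thus have the following consequences,
for every $G$-embedding $\Vc\to\Wc$ of faithful infinite-dimensional representations.
\begin{enumerate}[(i)]
\item If $f$ is a global fibration, then $f[\Vc]^G$ is a Serre fibration and
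the square formed by $f[\Vc]^G$ and $f[\Wc]^G$ is homotopy cartesian.
If $f$ is a $\Cc^L$-equivalence, then $f[\Vc]^G$ is a weak equivalence.
\item If $X$ is injective, then $X[\Vc]^G\to X[\Wc]^G$ is a weak equivalence.
\item A morphism $f$ is a global equivalence if and only if $f[\Uc]^G$ is a weak
equivalence for all compact Lie groups $G$ and all complete $G$-universes $\Uc$.
\end{enumerate}
\end{construction}

Lind's adjunction \cite[Sec.\,8]{lind} is associated with the contravariant functor
$Q(V)=\bL(V\tensor\mR^\infty,\mR^\infty)$ from $\bL$ to $\Lc$-spaces.
Its left and right adjoint are
\[ Q\tensor_\bL Y\ =\ \int^{V\in\bL} Q(V)\times Y(V)
\qquad\text{and}\qquad
\map^\Lc(Q,X)(V)\ =\ X[V\tensor\mR^\infty]\ . \]
Given an exhaustive chain of $G$-representations with union $\Uc$,
we set $Y(\Uc)=\colim_n Y(V_n)$.
The adjunction units $Y(V_n)\to (Q\tensor_\bL Y)[V_n\tensor\mR^\infty]$
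then assemble into a $G$-map
\[ \theta\ :\ Y(\Uc)\ \to\ (Q\tensor_\bL Y)[\Uc\tensor\mR^\infty]\ . \]

\begin{prop}\label{prop:unit}
For every orthogonal space $Y$, the map $\theta$ is a $G$-homotopy equivalence.
\end{prop}
\begin{proof}
The Yoneda lemma and Proposition \ref{prop:continuity}\,(ii) identify the source
of $\theta$, and Construction \ref{con:coordinate free} identifies its target,
with the respective coends
\[ \int^{V}\bL(V,\Uc)\times Y(V)
\qquad\text{and}\qquad
\int^{V}\bL(V\tensor\mR^\infty,\Uc\tensor\mR^\infty)\times Y(V)\ . \]
The adjunction unit sends $y$ to the class of $(\Id,y)$.
So $\theta$ is induced by the natural $G$-map
\[ \bL(V,\Uc)\ \to\ \bL(V\tensor\mR^\infty,\Uc\tensor\mR^\infty)\ ,\qquad
\phi\ \longmapsto\ \phi\tensor\mR^\infty\ . \]
A $G$-embedding $b:\Uc\tensor\mR^\infty\to\Uc$ gives a natural $G$-map
in the opposite direction, namely
\[ \chi\ \longmapsto\ b\circ\chi\circ(-\tensor e_1)\ . \]
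By Proposition \ref{prop:principle} for $\Dc=\bL$, the two are inverse up to
natural $G$-homotopies.
These homotopies pass to the coends because $-\times[0,1]$ preserves colimits.
\end{proof}

\begin{theorem}\label{thm:orth}
The pair $(Q\tensor_\bL-,\,\map^\Lc(Q,-))$ is a Quillen equivalence between
the positive global model structure on orthogonal spaces and the global
model structure on $\Lc$-spaces.
\end{theorem}
\begin{proof}
If $V$ is non-zero and faithful, then $V\tensor\mR^\infty$ is infinite-dimensional
and faithful.
So by Construction \ref{con:coordinate free}\,(i) the right adjoint preserves
fibrations and takes $\Cc^L$-equivalences to global equivalences.
Acyclic fibrations of $\Lc$-spaces are $\Cc^L$-equivalences,
so we have a Quillen pair.

Now let $Y$ be a cofibrant orthogonal space, $X$ an injective $\Lc$-space, and
$q:Q\tensor_\bL Y\to X$ a morphism with adjoint $q^\sharp:Y\to\map^\Lc(Q,X)$.
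We must show that $q$ is a global equivalence if and only if $q^\sharp$ is one.
Since $q^\sharp$ is the composite of the unit and $\map^\Lc(Q,q)$,
every exhaustive chain of $G$-representations with union $\Uc$
yields a commutative diagram
\[ \xymatrix@C=28mm@R=6mm{
\tel_n Y(V_n)^G \ar[r]^-{\tel_n q^\sharp(V_n)^G} \ar[d] &
\tel_n X[V_n\tensor\mR^\infty]^G \ar[dd] \\
Y(\Uc)^G \ar[d]_{\theta^G} & \\
(Q\tensor_\bL Y)[\Uc\tensor\mR^\infty]^G \ar[r]_-{q[\Uc\tensor\mR^\infty]^G} &
X[\Uc\tensor\mR^\infty]^G } \]
All three vertical maps are weak equivalences: the upper left one by (T1),
because $Y$ is closed; the lower left one by Proposition \ref{prop:unit};
and the right one by Construction \ref{con:coordinate free}\,(ii),
because $X$ is injective.
So the top map is a weak equivalence if and only if the bottom map is.

The top maps, for all groups and chains, detect whether $q^\sharp$ is a
global equivalence.
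Since $\Uc\tensor\mR^\infty\iso\Uc$, the bottom maps detect whether $q$ is one,
by Construction \ref{con:coordinate free}\,(iii).
\end{proof}

\begin{rk}
The same argument removes the flatness hypothesis from
\cite[Prop.\,3.7]{schwede-orbi} and from its non-equivariant form
\cite[Lemma 9.7]{lind}.
These results concern the morphism of $\Lc$-spaces
\[ \xi_Y\ :\ Q\tensor_\bL Y\ \to\ Y(\mR^\infty)\ =\ \int^V\bL(V,\mR^\infty)\times Y(V) \]
induced by restriction along $-\tensor e_1:V\to V\tensor\mR^\infty$.
For a universal subgroup $G$ and a $G$-embedding
$b:\mR^\infty_G\tensor\mR^\infty\to\mR^\infty_G$, the formula
$\phi\mapsto b\circ(\phi\tensor\mR^\infty)$ is a natural $G$-map opposite to
this restriction.
So $\xi_Y$ is a $G$-homotopy equivalence for every universal subgroup $G$
and every orthogonal space $Y$.
\end{rk}

\appendix
\section{Point-set topology}
\label{app}

This appendix records the standard facts used above.
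An {\em h-cofibration} of spaces or $\Lc$-spaces is a morphism $A\to B$ with
the homotopy extension property; equivalently,
$B\times\{0\}\cup_A A\times[0,1]\to B\times[0,1]$ has a retraction.

\begin{enumerate}[(T1)]
\item A map from a compact space to the colimit of a possibly transfinite
sequence of closed embeddings factors through one of the stages
\cite[Prop.\,2.4.2]{hovey}.
If the sequence is $G$-equivariant and the map takes values in the $G$-fixed points,
then so does the factorization, because the stages inject into the colimit.
\item The h-cofibrations are closed embeddings \cite[Prop.\,A.31]{schwede-global}.
They are defined by a left lifting property, so they are stable under coproducts,
cobase change, transfinite composition and retracts.
\item Fixed points of a compact Lie group commute with limits, coproducts and
products with spaces, and with pushouts and sequential colimits along
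closed embeddings \cite[Prop.\,B.1]{schwede-global}.
In particular, they preserve h-cofibrations.
\item The cobase change of a weak equivalence of spaces $f$ along a map $g$ is a
weak equivalence if $f$ or $g$ is an h-cofibration.
This is a case of the gluing lemma \cite[Appendix, Prop.\,4.8\,(b)]{bv-invariant}.
\end{enumerate}

An inner product space is topologized as the colimit of its
finite-dimensional subspaces, and $\bL(V,W)$ as a closed subspace of the
compactly generated mapping space $\map(V,W)$.
By (T1), every compact subset of an inner product space lies in a
finite-dimensional subspace.

\begin{prop}\label{prop:continuity}
Let $V$ and $W$ be inner product spaces.
\begin{enumerate}[\em (i)]
\item A map $f$ from a space $A$ to $\bL(V,W)$ is continuous if and only if
$a\mapsto f(a)(v)$ is continuous for every $v\in V$.
\item If $V$ is finite-dimensional and $W$ is the union of finite-dimensional
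subspaces $W_1\subset W_2\subset\cdots$, then $\bL(V,W)=\colim_n\bL(V,W_n)$.
\end{enumerate}
\end{prop}
\begin{proof}
All spaces are compactly generated, so we may test on compact spaces $A$.
Suppose that the maps $a\mapsto f(a)(v)$ are continuous, and let $V'\subset V$
be finite-dimensional.
The images of a basis of $V'$ under all $f(a)$ lie in one
finite-dimensional subspace $W'$ of $W$, and the adjoint $A\times V'\to W'$ is
continuous by linearity.
Passing to the colimit over $V'$ proves the non-trivial half of (i).
Taking $V'=V$ shows that in the situation of (ii), every continuous map
$A\to\bL(V,W)$ factors through some $\bL(V,W_n)$, which proves (ii).
\end{proof}

By part (i), the continuity of the Gram--Schmidt paths, of linear combinations
and tensor products of embeddings, and of the functor $T$ can be checked on
a single vector and a compact family of parameters.
There it is a statement about finite-dimensional vector spaces, and it is clear.

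Finally, the orbits in a representation of a compact Lie group $G$ are compact,
so they span finite-dimensional subrepresentations.
Hence every representation is the union of a chain of finite-dimensional ones,
and taking successive orthogonal complements splits it into irreducibles.
There are only countably many irreducible representations $\lambda$.
So the complete $G$-universes are the representations isomorphic to
$\bigoplus_\lambda\lambda\tensor\mR^\infty$, and every representation embeds into them.
They are faithful because $G$ has a faithful finite-dimensional representation
\cite[Ch.\,III, Sec.\,4]{btd}.

\begin{thebibliography}{99}

\bibitem{bv-everything}
J.\,M.\,Boardman, R.\,M.\,Vogt, {\em Homotopy-everything $H$-spaces.}
Bull. Amer. Math. Soc. 74 (1968), 1117--1122.

\bibitem{bv-invariant}
J.\,M.\,Boardman, R.\,M.\,Vogt,
{\em Homotopy invariant algebraic structures on topological spaces.}
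Lecture Notes in Math. 347, Springer, 1973.

\bibitem{brink-lenz}
E.\,Brink, T.\,Lenz, {\em Global $\infty$-categories and global Thom spectra.}
arXiv:2608.28504.

\bibitem{btd}
T.\,Br\"ocker, T.\,tom Dieck, {\em Representations of compact Lie groups.}
Graduate Texts in Math. 98, Springer, 1985.

\bibitem{dhlps}
D.\,Degrijse, M.\,Hausmann, W.\,L\"uck, I.\,Patchkoria, S.\,Schwede,
{\em Proper equivariant stable homotopy theory.}
Mem. Amer. Math. Soc. 288 (2023), no.\,1432.

\bibitem{elmendorf}
A.\,D.\,Elmendorf, {\em Systems of fixed point sets.}
Trans. Amer. Math. Soc. 277 (1983), 275--284.

\bibitem{gepner-henriques}
D.\,Gepner, A.\,Henriques, {\em Homotopy theory of orbispaces.}
arXiv:math/0701916.

\bibitem{hovey}
M.\,Hovey, {\em Model categories.}
Math. Surveys and Monographs 63, Amer. Math. Soc., 1999.

\bibitem{koerschgen}
A.\,K\"orschgen, {\em A comparison of two models of orbispaces.}
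Homology Homotopy Appl. 20 (2018), no.\,1, 329--358.

\bibitem{lenz}
T.\,Lenz, {\em $G$-global homotopy theory and algebraic $K$-theory.}
arXiv:2012.12676.

\bibitem{lms}
L.\,G.\,Lewis, Jr., J.\,P.\,May, M.\,Steinberger,
{\em Equivariant stable homotopy theory.}
Lecture Notes in Math. 1213, Springer, 1986.

\bibitem{lind}
J.\,A.\,Lind, {\em Diagram spaces, diagram spectra and spectra of units.}
Algebr. Geom. Topol. 13 (2013), 1857--1935.

\bibitem{piacenza}
R.\,J.\,Piacenza, {\em Homotopy theory of diagrams and CW-complexes over a category.}
Canad. J. Math. 43 (1991), 814--824.

\bibitem{schwede-global}
S.\,Schwede, {\em Global homotopy theory.}
New Math. Monographs 34, Cambridge Univ. Press, 2018.

\bibitem{schwede-orbi}
S.\,Schwede, {\em Orbispaces, orthogonal spaces, and the universal compact Lie group.}
Math. Z. 294 (2020), 71--107. Numbering as in arXiv:1711.06019.

\end{thebibliography}

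\end{document}
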